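\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\E}{\mathbb E}

\title{\bfseries Hypothesis Selection with an Optimal Memory--Sample Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hypothesis selection asks for a distribution that is nearly as close to an unknown target $P$, in total variation, as the best of $n$ known hypotheses.
We study the problem when samples arrive in a stream and the algorithm has $b$ bits of memory.
At constant accuracy, Aliakbarpour, Bun, and Smith (NeurIPS 2023) obtained a constant approximation factor from $O(n\log n/b)$ samples, a factor $\log n$ above the known lower bound.
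We close this gap for every $b\ge\mathrm{polylog}(n/\eps)$.
For additive error $\eps$ and fixed confidence, the sample complexity is
$\Theta\bigl(\eps^{-2}(n\log(1/\eps)/b+\log n)\bigr)$,
and it is attained with the optimal approximation factor $3$.
For failure probability $\delta$ and $\mathrm{poly}(\log(n/\delta)/\eps)\le b\le \eps n/\log(n/\eps)$, the sample complexity is $\Theta\bigl(n\log(1/\eps)\log(1/\delta)/(b\eps^2)\bigr)$.
This bound is attained with factor $3$ by a proper output and with the optimal factor $2$ by an improper one.
\end{abstract}

\section{Introduction}

Many learning algorithms end by choosing among finitely many candidate distributions.
Logarithmically many samples suffice for this step, but the standard procedures store the data or keep a score for every candidate.
An algorithm with less memory must forget most of what each sample says, and so it needs more samples.
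We determine how many more.

Let $\mathcal H=\{H_1,\ldots,H_n\}$ be known distributions, let $P$ be an unknown target, and put $\OPT=\min_i\TV(P,H_i)$.
An algorithm has \emph{approximation factor} $C$ if, with probability at least $1-\delta$, its output $Q$ satisfies
\[
\TV(P,Q)\le C\cdot\OPT+\eps .
\]
It is \emph{proper} if $Q\in\mathcal H$. The value of $\OPT$ is not given to it.
We write $s$ for the number of target samples and $b$ for the number of bits of memory.

\paragraph{Statistical guarantees.}
With unlimited memory, $O(\eps^{-2}\log(n/\delta))$ samples give factor $3$ for proper selection~\cite{Yat85,DL01}.
Improper selection can reach factor $2$~\cite{BKM19}.
Neither factor can be lowered unless $s$ grows with the domain~\cite{CDSS14,BKM19,AACS26}.
Following progress on running time~\cite{MS08,ABS24,AACS26}, both factors are now attained with optimal sample size in nearly linear time~\cite{Zou26,KST26,AACSSZ26}.
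These recent algorithms maintain one weight per hypothesis.

\paragraph{Memory guarantees.}
Aliakbarpour, Bun, and Smith~\cite{ABS23} introduced the streaming version of the problem.
For constant $\eps,\delta$ and $b$ roughly between $\log n$ and $n$, they obtained a constant factor with $bs=O(n\log n)$.
They also gave a procedure with factor $3$ when $\OPT$ is known.
Shamir's hide-and-seek bound~\cite{Sha14} implies $bs=\Omega(n/\eps^2)$.
This leaves two questions.
What is the true tradeoff, and can it be attained with the optimal approximation factors?
We answer both once the memory exceeds a small threshold; see Table~\ref{tab:prior}.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{@{}llll@{}}
\toprule
Result & Factor & Target samples & Comments\\
\midrule
\cite{Zou26,KST26,AACSSZ26} & $3$ or $2$ & $O(\eps^{-2}\log(n/\delta))$ & stores $n$ weights\\
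\cite{ABS23} & constant & $O(n\log n/b)$ & fixed $\eps,\delta$\\
\cite{Sha14} & any & $\Omega(n/(b\eps^2))$ & \\
\midrule
Theorem~\ref{thm:fixed} & $3$ & $O\bigl(\frac{n\log(1/\eps)}{b\eps^2}+\frac{\log n}{\eps^2}\bigr)$ & fixed $\delta$, $b\ge\mathrm{polylog}(n/\eps)$\\
Theorem~\ref{thm:high} & $3$ and $2$ & $O\bigl(\frac{n\log(1/\eps)\log(1/\delta)}{b\eps^2}\bigr)$ & $\mathrm{poly}\bigl(\frac{\log(n/\delta)}{\eps}\bigr)\le b\le\frac{\eps n}{\log(n/\eps)}$\\
Theorem~\ref{thm:lower} & any & $\Omega\bigl(\frac{n\log(1/\eps)\log(1/\delta)}{b\eps^2}+\frac{\log(n/\delta)}{\eps^2}\bigr)$ & all $b$\\
\bottomrule
\end{tabular}
\caption{Hypothesis selection with $b$ bits of memory. Factor $2$ refers to improper outputs.}
\label{tab:prior}
\end{table}

Throughout, $n\ge2$, $0<\eps\le1/20$, and $0<\delta\le1/3$. The letter $c$ denotes an absolute constant, which we have not optimized.

\begin{theorem}[Optimal tradeoff with factor $3$]
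\label{thm:fixed}
For every fixed $\delta$ there is a constant $C_\delta$ with the following property.
If $b\ge C_\delta\log^c(n/\eps)$, then an algorithm with $b$ bits of memory and
\[
O_\delta\!\left(\frac1{\eps^2}\left(\frac{n\log(1/\eps)}{b}+\log n\right)\right)
\]
target samples returns, with probability at least $1-\delta$, a hypothesis $H_{\hat\imath}$ with $\TV(P,H_{\hat\imath})\le3\OPT+\eps$.
\end{theorem}

\begin{theorem}[High confidence and improper selection]
\label{thm:high}
If $b\ge(\log(n/\delta)/\eps)^c$, then an algorithm with $b$ bits of memory and
\[
O\!\left(\frac{\log(1/\delta)}{\eps^2}\left(\frac{n\log(1/\eps)}{b}+\frac{\log(n/\eps)}{\eps}\right)\right)
\]
target samples returns a hypothesis $H_{\hat\imath}$ and a description of a distribution $Q$ such that, with probability at least $1-\delta$,
\[
\TV(P,H_{\hat\imath})\le3\OPT+\eps\qquad\text{and}\qquad\TV(P,Q)\le2\OPT+\eps .
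\]
The description fits in memory, and $Q$ can be sampled without further access to $P$.
\end{theorem}

\begin{theorem}[Lower bound]
\label{thm:lower}
There is a class $\mathcal H$ of size $n$ with the following property.
Suppose that an algorithm with $b\ge1$ bits of memory returns, for every $P\in\mathcal H$, a distribution within $\eps$ of $P$ with probability at least $1-\delta$.
Then its number of target samples is
\[
\Omega\!\left(\frac1{\eps^2}\left(\frac{n\log(1/\eps)\log(1/\delta)}{b}+\log\frac n\delta\right)\right).
\]
\end{theorem}

The lower bound has $\OPT=0$, so it applies to every approximation factor.
It matches Theorem~\ref{thm:fixed} throughout that theorem's range, and it matches Theorem~\ref{thm:high} when $b\le\eps n/\log(n/\eps)$.
Our algorithms do not cover the window from $\log n$ to $\log^c n$ bits, where the gap in~\cite{ABS23} remains.

\subsection{Overview of the method}

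Both algorithms compute a list of short \emph{certificates}.
Each hypothesis has a payoff against each certificate, and a good output can be read from the list if the best hypothesis has a small average payoff.
Multiplicative weights~\cite{AHK12} would produce such a list, but its weights do not fit in memory.
They can be recomputed from the list, as in streaming linear programming~\cite{AKZ19}, but this costs a pass over all hypotheses in every round.
The optimal tradeoff for experts with small memory~\cite{PR23} requires an oblivious adversary, whereas our payoffs depend on the algorithm's own choices.

We instead run multiplicative weights on a small random subset of the hypotheses, together with a stored \emph{pool}.
Since the resulting list has a short description, only a few hypotheses outside the subset can have a large payoff.
We find these by a scan, add them to the pool, and repeat, as in Clarkson's sampling algorithm~\cite{Cla95}.
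A hypothesis that has entered the pool has a small payoff from then on.
To control its payoff before that time, we scan dyadic blocks of phases.
Short blocks are scanned often but coarsely, and long blocks rarely but accurately.
The costs and the errors both form geometric series, so all scans together cost only a constant times one accurate scan.

Theorem~\ref{thm:fixed} uses certificates built from Scheff\'e sets~\cite{DL01,MS08}.
Theorem~\ref{thm:high} uses the balanced sign tests that Zou~\cite{Zou26} defined at a pointwise weighted median.
Their extension to other quantiles is due to Kale, Shaeiri, and Talwar~\cite{KST26} and Aamand et al.~\cite{AACSSZ26}.
From~\cite{KST26} we also take the sampling of quantiles by comparisons alone, and the replacement of the weights by a small empirical sample.
We prove the versions that we need.

For the lower bound we use Shamir's instance and show that the memory is shared among about $\log(1/\eps)$ time scales.
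Logarithmic costs of this kind are known for the coin problem~\cite{BGW20} and for Gaussian mean estimation~\cite{WWD26}.
The information bound in~\cite{WWD26} has an additive term proportional to the dimension.
We need a bound without that term, since here $b$ is much smaller than the dimension.

\section{Preliminaries}

\subsection{Problem setting and computational model}

Let $h_i$ be the density of $H_i$ with respect to a common measure $\mu$.
An algorithm may flip fair coins and draw a fresh point from $P$ or from any $H_i$.
For the most recently drawn point $x$, it may ask whether $h_i(x)<h_j(x)$, for any pairs $i,j$.
Drawing a new point erases the old one.
All other storage, including loop counters and the output, counts toward the $b$ bits.
We count only target samples and do not restrict running time.
This is the comparison model of~\cite{ABS23}, with sample access to the hypotheses.
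In Theorem~\ref{thm:fixed}, that access serves only to estimate probabilities of Scheff\'e sets.

The lower bound holds in a stronger model.
The algorithm knows $\mathcal H$ and the time, and may apply any randomized map to its current state and the next sample.
The only restriction is that there are at most $2^b$ states.

\subsection{Notation and concentration inequalities}

Logarithms $\log$ are binary and $\ln$ is natural. We fix $i^*$ with $\TV(P,H_{i^*})=\OPT$.
For a signed measure, $\|\cdot\|_1$ is the total variation norm, so that $\TV(A,B)=\frac12\|A-B\|_1$.
Write $i\prec_x j$ if $h_i(x)<h_j(x)$, or if $h_i(x)=h_j(x)$ and $i<j$.
This is a total order on $[n]$, and it can be evaluated by comparisons.

We use two standard inequalities.
If $\xi_1,\ldots,\xi_N\in[-1,1]$ are adapted to a filtration, the Azuma--Hoeffding inequality states that $\sum_t(\xi_t-\E[\xi_t\mid\text{past}])\ge Ny$ has probability at most $e^{-Ny^2/2}$, and likewise for the lower tail.
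For $N$ independent draws from a distribution on a finite totally ordered set, the Dvoretzky--Kiefer--Wolfowitz (DKW) inequality~\cite{Mas90} states that the empirical and true probabilities of some initial segment differ by more than $y$ with probability at most $2e^{-2Ny^2}$.

\section{Multiplicative weights in small memory}

This section proves the result behind both upper bounds.
Let $a\ge100$ be an integer and put $\alpha=1/a$.
A \emph{test system} with parameters $(a,k,u,\omega,\Lambda)$ consists of a set $\Omega\subseteq\{0,1\}^\Lambda$ of certificates, a payoff function $v:[n]\times\Omega\to[-1,1]$ that may depend on $P$, and two procedures.
Each procedure uses fresh randomness, at most $u$ fresh target samples, and $\Lambda$ bits of workspace.
\begin{itemize}
\item A \emph{trial} takes a certificate $\kappa$ and a set $I\subseteq[n]$, which it reads by sequential scans.
Using $\omega$ further bits per element of $I$, it returns values $Z_i\in\{-1,0,1\}$ with $\E Z_i=v(i,\kappa)$ for $i\in I$.
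These values may be dependent.
\item The \emph{response} takes $k$ indices and returns a certificate $\kappa$.
If the indices are independent draws from any distribution $p$ on $[n]$, then $\E\sum_ip_i\,v(i,\kappa)\le4\alpha$.
\end{itemize}
We assume $\Lambda\ge\max\{a,k,\omega,\log(n/\delta)\}$.
For a list $K$ of certificates, $v(i,K)$ denotes the average of $v(i,\kappa)$ over the list.
A trial of $K$ is a trial of a uniformly random entry.
An index $i$ \emph{violates} $K$ if $v(i,K)>11\alpha$.

\begin{proposition}
\label{prop:solver}
Let $1\le m\le n$ be an integer. Algorithm~\ref{alg:main} uses $O(m(\omega+\log a))+\Lambda^{O(1)}$ bits and
\[
O\bigl(ua^2\log(1/\delta)\,(n/m+a\log(na))\bigr)
\]
target samples.
It returns a list $K$ of $O(a^3\log(na/\delta))$ certificates, each produced by one call of the response.
For every fixed $i\in[n]$, we have $v(i,K)\le15\alpha$ with probability at least $1-\delta$.
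\end{proposition}

Let $L=2^J$ be the least power of two that is at least $a$, and put
\[
\beta=\frac{\delta}{2L},\qquad T=\lceil2a^2\ln(4n/\beta)\rceil .
\]

\subsection{Lists with few violators}

\begin{lemma}
\label{lem:base}
There is an integer $V\le\Lambda^{O(1)}$ with the following property.
Given a stored pool $E\subseteq[n]$ with $1\le|E|\le\Lambda^4V$, one can compute a list $K$ of $T$ responses such that, with probability at least $1-\beta$, fewer than $V$ indices violate $K$ and none of them lies in $E$.
The computation uses $O(m)+\Lambda^{O(1)}$ bits and $O(u(T+n/(mL)))$ target samples.
\end{lemma}

\begin{proof}
We choose $V\ge2$ at the end.

\emph{The active set.}
Let $q\in[n,2n]$ be prime and put $D=T\Lambda+\lceil\log(4/\beta)\rceil$.
Draw and store $D$ independent maps $f(i)=(yi+y')\bmod q$, with $y$ uniform among the nonzero residues and $y'$ uniform among all residues.
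Let $A$ consist of $E$ and all $i\in[n]$ such that $f(i)<\lceil2q/V\rceil$ for at least one of these maps.
We can enumerate $A$ without storing it.
Each map is injective on $[n]$, so
\begin{equation}
\label{eq:active}
|A|\le|E|+D+4Dn/V .
\end{equation}
Fix a set $F\subseteq[n]$ with $|F|\ge V$.
The number of its elements selected by one map has mean at least $2$.
The selection indicators have nonpositive covariances, so the variance is at most the mean.
By Chebyshev's inequality, one map misses $F$ with probability at most $1/2$, and $A$ misses $F$ with probability at most $2^{-D}$.
There are at most $2^{T\Lambda}$ lists of length $T$.
Hence, except with probability $\beta/4$, every such list with at least $V$ violators has a violator in $A$.
It now suffices to find a list with no violator in $A$.

\emph{The rounds.}
In round $t=1,\ldots,T$, each $i\in A$ has an integer score $\hat G_{t,i}\in[-T,T]$, with $\hat G_{1,i}=0$.
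Draw $k$ independent indices from the distribution $\hat p_{t,i}\propto(1+\alpha)^{\hat G_{t,i}}$ on $A$, and let $\kappa_t$ be the response.
By Lemma~\ref{lem:storage}(b), these draws need only one enumeration of $A$ and its scores.
We obtain the scores in one of two modes.
\begin{itemize}
\item \emph{Stored scores.} Run one trial of $\kappa_t$ on $A$, call the result $g_t$, and store $\hat G_{t+1}=\hat G_t+g_t$.
\item \emph{Recomputed scores.} Define $g_{t,i}=v(i,\kappa_t)$.
In round $t>1$, process $A$ in groups of $\lceil m/\Lambda\rceil$ indices.
For each group, run $N=\lceil8T^2\ln(8nT/\beta)\rceil$ trials of $(\kappa_1,\ldots,\kappa_{t-1})$.
Let $\hat G_{t,i}$ be $t-1$ times the empirical mean for $i$, rounded to the nearest integer.
\end{itemize}
Put $G_t=\sum_{t'<t}g_{t'}$.
In either mode, except with probability $\beta/4$, we have $|\hat G_{t,i}-G_{t,i}|\le1$ for all $t$ and all $i\in A$.
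On this event, the distribution $p_{t,i}\propto(1+\alpha)^{G_{t,i}}$ on $A$ satisfies $\|p_t-\hat p_t\|_1\le(1+\alpha)^2-1\le3\alpha$.

Let $\eta=\ln(1+\alpha)\in[\alpha/2,\alpha]$.
Since $e^z\le1+z+z^2$ for $|z|\le1$, the sum $\sum_{i\in A}e^{\eta G_{t,i}}$ grows by a factor of at most $\exp(\eta\langle p_t,g_t\rangle+\eta^2)$ in round $t$.
Therefore every $i\in A$ satisfies
\[
\sum_tg_{t,i}\le\sum_t\langle p_t,g_t\rangle+\eta T+\frac{\ln n}{\eta}\le\sum_t\langle\hat p_t,g_t\rangle+5\alpha T .
\]
Given the past and the scores of round $t$, the mean of $\langle\hat p_t,g_t\rangle$ is at most $4\alpha$.
By Azuma--Hoeffding, $\sum_t\langle\hat p_t,g_t\rangle\le5\alpha T$ except with probability $\beta/4$.
Similarly, except with probability $\beta/4$, every $i\in A$ has $\sum_tv(i,\kappa_t)\le\sum_tg_{t,i}+\alpha T$.
Thus no $i\in A$ violates $K=(\kappa_1,\ldots,\kappa_T)$, and the total failure probability is at most $\beta$.

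\emph{The choice of mode.}
An index, its counter, and its trial workspace occupy $O(\Lambda)$ bits.
Put
\[
V_1=4D\Lambda TNL,\qquad B=TN\bigl(\Lambda(\Lambda^4V_1+D)+1\bigr).
\]
Both numbers are at most $\Lambda^{O(1)}$.
If $n/m\ge LB$, take $V=V_1$ and recompute the scores.
By \eqref{eq:active}, the number of trials is at most
\[
TN(|A|\Lambda/m+1)\le n/(mL)+B\le2n/(mL).
\]
If $n/m<LB$, take $V=\lceil4D\Lambda LB\rceil$ and store the scores.
Then $|A|\le m/\Lambda+\Lambda^{O(1)}$, and there are $T$ trials.
Both cases use $T$ responses and $O(m)+\Lambda^{O(1)}$ bits.
\end{proof}

\subsection{Scanning for violators}

Testing every index with failure probability $1/n$ would cost a factor $\log n$.
We avoid this by discarding most indices after a short test and overlapping the longer tests of the survivors.

\begin{lemma}
\label{lem:scan}
Given a stored list $K$, a gap $\gamma\in[\alpha,2]$ specified by $O(\Lambda)$ bits, and an integer $W\ge1$, there is a \emph{pass} that reports at most $W$ indices.
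It uses $O(\gamma^{-2}(n/m+\log n))$ trials and $O(m(\omega+\log a)+W\Lambda^2)$ additional bits.
If $K$ has at most $W$ violators, then each $i$ with $v(i,K)\ge11\alpha+\gamma$ is reported with probability at least $1/2$.
\end{lemma}

\begin{proof}
Put $r=\lceil40/\gamma^2\rceil$ and $R=\lceil\ln n\rceil$.
Split $[n]$ into $\lceil n/m\rceil$ intervals of length at most $m$, called cohorts.
Each step admits the next cohort, if one remains, and runs $r$ trials of $K$ on all live indices of all cohorts.
Every live index keeps the sum of its trial values.
After a cohort has taken part in $t$ steps, apply these rules in order.
\begin{enumerate}
\item Drop each of its indices whose sum is less than $tr(11\alpha+\gamma/2)$.
\item If more than $W+m2^{-t}$ indices remain, drop the entire cohort.
\item If $t=R$, record the remaining indices and retire the cohort.
\end{enumerate}
If more than $W$ indices are ever recorded, stop and report nothing.
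Otherwise, report the recorded indices.
There are at most $\lceil n/m\rceil+R$ steps.

At any time there is at most one cohort of each age $t\le R$, and it has at most $W+m2^{-t}$ live indices.
By Lemma~\ref{lem:storage}(a), this cohort, its sums, and its trial workspace occupy $O((W+m2^{-t})(t+\omega+\log a)+\Lambda)$ bits.
Summing over $t$ gives the memory bound.

For the analysis, continue the sum of each dropped index with independent trials.
By Azuma--Hoeffding, a nonviolator passes rule 1 at age $t$ with probability at most $e^{-tr\gamma^2/8}\le e^{-5t}$.
An index $i$ with $v(i,K)\ge11\alpha+\gamma$ fails that rule at age $t$ with probability at most $e^{-5t}$.
Suppose that $K$ has at most $W$ violators.
Rule 2 removes the cohort of $i$ at age $t$ only if more than $m2^{-t}$ of its nonviolators survive.
By Markov's inequality, this has probability at most $2^te^{-5t}$.
The pass stops early only if it records a nonviolator, which has probability at most $ne^{-5R}\le1/16$.
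Thus $i$ is missed with probability at most $\sum_{t\ge1}(1+2^t)e^{-5t}+1/16<1/2$.
\end{proof}

\subsection{The iterative procedure}

The algorithm has $L$ phases.
For $1\le j\le J$, divide them into $2^j$ consecutive \emph{blocks of level $j$}, each of length $L/2^j$.
Put $\gamma_j=\alpha(3/2)^j$, which lies in $[\alpha,2]$.

\begin{algorithm}[htbp]
\caption{Multiplicative weights with dyadic scans}
\label{alg:main}
\DontPrintSemicolon
Set $E=\{1\}$ and $W=LV$\;
\For{$\tau=1,\ldots,L$}{
Compute and store a list $K_\tau$ by Lemma~\ref{lem:base}, with pool $E$\;
\For{each block that ends at phase $\tau$}{
Let $j$ be its level, and concatenate the lists of its phases\;
Run $\lceil\log(1/\delta)\rceil+2j+1$ passes of Lemma~\ref{lem:scan} on this list, with gap $\gamma_j$\;
Add all reported indices to $E$\;
}
}
Return the concatenation $K$ of $K_1,\ldots,K_L$\;
\end{algorithm}

\subsection{Analysis of the algorithm}

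\begin{proof}[Proof of Proposition~\ref{prop:solver}]
There are at most $2L(\lceil\log(1/\delta)\rceil+2J+1)\le8\Lambda^2$ passes.
Each adds at most $W\le2\Lambda V$ indices to the pool.
Hence $|E|\le\Lambda^4V$ always, as Lemma~\ref{lem:base} requires.
The pool and all lists occupy $\Lambda^{O(1)}$ bits, which gives the memory bound.
The calls to Lemma~\ref{lem:base} use $O(u(LT+n/m))$ target samples in total.
The number of trials in the passes is
\[
O(n/m+\log n)\sum_{j=1}^J\frac{2^j(\log(1/\delta)+j)}{\gamma_j^2}
=O\bigl(a^2\log(1/\delta)(n/m+\log n)\bigr),
\]
because $2^j/\gamma_j^2=a^2(8/9)^j$.
This proves the sample bound.

Fix $i$.
All calls to Lemma~\ref{lem:base} succeed except with probability $L\beta=\delta/2$.
Call a block of level $j$ \emph{missed} if its list has at most $W$ violators, the payoff of $i$ on that list is at least $11\alpha+\gamma_j$, and none of its passes reports $i$.
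The passes use fresh randomness, so Lemma~\ref{lem:scan} bounds the probability of this event by $\delta4^{-j}/2$.
Some block is therefore missed with probability at most $\sum_j2^j\delta4^{-j}/2\le\delta/2$.

Suppose that all calls succeed and no block is missed.
A violator of a concatenation violates one of its parts, so every block has at most $W$ violators.
Let $\tau$ be the first phase at whose end $i\in E$, or put $\tau=L$ if there is none.
Every phase after $\tau$ gives $i$ payoff at most $11\alpha$, and phase $\tau$ gives it payoff at most $1$.
The binary expansion of $\tau-1$ partitions the earlier phases into blocks of distinct levels.
None of these blocks reported $i$, so on the one of level $j$ its payoff is less than $11\alpha+\gamma_j$.
Consequently,
\[
v(i,K)\le11\alpha+\frac1L+\sum_{j\ge1}2^{-j}\gamma_j\le11\alpha+\alpha+3\alpha=15\alpha .\qedhere
\]
\end{proof}

\section{Hypothesis selection with the optimal factors}

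We now construct two test systems and apply Proposition~\ref{prop:solver} to the index $i^*$.

\subsection{Scheff\'e certificates}

Let $S_{ij}=\{x:i\prec_xj\}$ and $d(i,j)=P(S_{ij})-H_i(S_{ij})$.
For $i\ne j$, the sets $S_{ij}$ and $S_{ji}$ are complementary, and $H_j(S_{ij})-H_i(S_{ij})=\TV(H_i,H_j)$.
Also $d(i,i)=0$. Thus, for all $i,j$,
\begin{equation}
\label{eq:semi}
d(i,j)\le\TV(P,H_i),\qquad d(i,j)+d(j,i)=\TV(H_i,H_j).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Take $a=\lceil60/\delta\rceil$. In this proof, implicit constants may depend on $\delta$.
A certificate $\kappa=(y;j_1,\ldots,j_{a^2})$ consists of a candidate index $y$ and $a^2$ witness indices.
Define
\[
\lambda(i)=\max_{t\le a^2}d(i,j_t),\qquad\Gamma(i,\kappa)=d(y,i)-\lambda(i).
\]
If $\Gamma(i^*,\kappa)\le\eps$, then \eqref{eq:semi} gives
\[
\TV(H_y,H_{i^*})=d(y,i^*)+d(i^*,y)\le\lambda(i^*)+\eps+\OPT\le2\OPT+\eps ,
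\]
and hence $\TV(P,H_y)\le3\OPT+\eps$.

\emph{The trial.}
For each $i\in I$, estimate the $a^2+1$ values $d(y,i)$ and $d(i,j_t)$, so that with probability at least $1-\alpha$ all estimates for this $i$ are within $\eps/8$.
All indices share the same $u=O(\eps^{-2})$ target samples.
The counters occupy $\omega=O(\log(1/\eps))$ bits per index, and the probabilities under the hypotheses are estimated one at a time.
Return $Z_i=1$ if the resulting estimate of $\Gamma(i,\kappa)$ exceeds $3\eps/4$, and $Z_i=0$ otherwise.
Define $v(i,\kappa)=\Pr\{Z_i=1\}$. Then
\begin{equation}
\label{eq:soft}
v(i,\kappa)\le\alpha\ \text{ if }\Gamma(i,\kappa)\le\eps/2,\qquad
v(i,\kappa)\ge1-\alpha\ \text{ if }\Gamma(i,\kappa)>\eps .
\end{equation}

\emph{The response.}
Take $k=a+a^2$, and name the given indices $y_1,\ldots,y_a,j_1,\ldots,j_{a^2}$.
Using $O(\eps^{-2})$ target samples, estimate all $\lambda(y_t)$ within $\eps/8$, with failure probability at most $\alpha$.
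Return $(y;j_1,\ldots,j_{a^2})$, where $y$ is the candidate with the smallest estimate.

Suppose that the given indices and one further index $i$ are independent draws from $p$.
By exchangeability, $\lambda(i)<\min_t\lambda(y_t)$ has probability at most $1/(a+1)\le\alpha$.
For each $t$, exchangeability of $i$ and the witnesses shows that $d(y_t,i)>\lambda(y_t)$ has probability at most $1/(a^2+1)$.
The union of these $a$ events has probability at most $\alpha$.
If none of these events occurs and the estimates are accurate, then
\[
d(y,i)\le\lambda(y)\le\min_t\lambda(y_t)+\eps/4\le\lambda(i)+\eps/4 .
\]
By \eqref{eq:soft}, it follows that $\E v(i,\kappa)\le4\alpha$.

\emph{The output.}
We have a test system with $\Lambda=O(\log(n/\eps))$.
Apply Proposition~\ref{prop:solver} with failure probability $\delta/2$, and return the candidate of a uniformly random entry of $K$.
Payoffs are nonnegative, so when $v(i^*,K)\le15\alpha$, \eqref{eq:soft} shows that at most a fraction $15\alpha/(1-\alpha)\le\delta/2$ of the entries have $\Gamma(i^*,\kappa)>\eps$.
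The total failure probability is at most $\delta$.

The algorithm uses $O(m\log(1/\eps))+\Lambda^{O(1)}$ bits and $O(\eps^{-2}(n/m+\log n))$ target samples.
Taking $m=\min\{n,\lfloor b/(C\log(1/\eps))\rfloor\}$ for a sufficiently large constant $C$ proves the theorem.
\end{proof}

\subsection{Quantile certificates}

The preceding construction needs $a$ of order $1/\delta$.
To obtain a logarithmic dependence on $1/\delta$, we use certificates whose \emph{average} payoff bounds a distance.
Take $a=\max\{100,\lceil36/\eps\rceil\}$ and $k=a^3$.

Fix a tuple $\mathbf j=(j_1,\ldots,j_k)$.
At a point $x$, sort its positions by $\prec_x$, breaking ties between repeated indices by position.
Let $J_l(x)$ be the index of rank $l$.
Let $U_l$ be the measure with density $u_l(x)=h_{J_l(x)}(x)$, and let $z_l$ be its mass. Then
\begin{equation}
\label{eq:ranks}
\sum_{l=1}^kU_l=\sum_{t=1}^kH_{j_t}.
\end{equation}
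A \emph{proposal} chooses a uniform position $t$, draws $X\sim H_{j_t}$, and computes the rank of position $t$ at $X$.
It has rank $l$ and point in $dx$ with probability $U_l(dx)/k$.

Let $c_<$ and $c_=$ count the entries of $\mathbf j$ that precede or equal $J_l(x)$, respectively. Define
\[
\sigma_{l,i}(x)=
\begin{cases}
1,&i\prec_xJ_l(x),\\
2(l-c_<)/c_=-1,&i=J_l(x),\\
-1,&J_l(x)\prec_xi .
\end{cases}
\]
Since $0<l-c_<\le c_=$, we have $|\sigma_{l,i}|\le1$. Directly from the definition,
\begin{equation}
\label{eq:balance}
\sigma_{l,i}\cdot(u_l-h_i)=|u_l-h_i|,\qquad\frac1k\sum_{t=1}^k\sigma_{l,j_t}=\frac{2l}k-1 .
\end{equation}

A certificate $\kappa$ consists of $\mathbf j$, a rank $l_0<k$, and a probability vector $\pi$ on $\{l_0,l_0+1\}$ whose entries are multiples of $1/(ak)$.
We require $z=\sum_l\pi_lz_l>0$, and we call $\kappa$ \emph{calibrated} if $|z-1|\le2\alpha$. Put
\[
Q_\kappa=\frac1z\sum_l\pi_lU_l,\qquad
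v(i,\kappa)=\frac12\sum_l\pi_l\left(\frac1z\int\sigma_{l,i}\,dU_l-\int\sigma_{l,i}\,dP\right).
\]
Let $e(i,\kappa)$ be the same expression as $v(i,\kappa)$ with $H_i$ in place of $P$.

\paragraph{The trial.}
Repeat proposals, accepting one of rank $l$ with probability $\pi_l$, until a pair $(l,X)$ is accepted.
The point $X$ has law $Q_\kappa$.
For each $i\in I$, store a random sign with mean $\sigma_{l,i}(X)$.
Next draw $l'\sim\pi$ and $Y\sim P$, and form a random sign with mean $\sigma_{l',i}(Y)$.
Half the difference of the two signs has mean $v(i,\kappa)$.
Thus $u=1$ and $\omega=O(1)$.

\paragraph{The response.}
Given $\mathbf j$, draw proposals and let $\hat z_l$ be $k$ times the frequency of rank $l$.
For a parameter $\beta'\le\alpha$, a total of $O(k^2a^2\log(k/\beta'))$ proposals gives $|\hat z_l-z_l|\le\alpha$ for all $l$ with probability at least $1-\beta'$.
The estimates have average $1$, so some adjacent pair $\hat z_{l_0},\hat z_{l_0+1}$ brackets $1$.
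They lie in $[0,k]$, so some permitted $\pi$ has $|\sum_l\pi_l\hat z_l-1|\le\alpha$.
Return this certificate.
It is calibrated with probability at least $1-\beta'$.
It has $z>0$ almost surely, because a rank of mass zero is never observed.
The response uses no target samples.

\begin{lemma}
\label{lem:response}
If $j_1,\ldots,j_k$ are independent draws from $p$, the response satisfies $\E\sum_ip_iv(i,\kappa)\le4\alpha$.
\end{lemma}

\begin{proof}
Let $\Delta(x)$ be the largest difference between $p$ and the empirical distribution of $\mathbf j$ on an initial segment of $\prec_x$.
As a function of $i$, the quantity $(1+\sigma_{l,i}(x))/2$ is a convex combination of indicators of two initial segments.
By \eqref{eq:balance},
\[
\Bigl|\sum_ip_i\sigma_{l,i}(x)-\Bigl(\frac{2l}k-1\Bigr)\Bigr|\le2\Delta(x).
\]
The two ranks in $\kappa$ are adjacent, so
\[
\sum_ip_iv(i,\kappa)\le\frac1k+\int\Delta\,dQ_\kappa+\int\Delta\,dP .
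\]
If $\kappa$ is calibrated, then $z\ge1/2$, and \eqref{eq:ranks} gives $Q_\kappa\le2\sum_tH_{j_t}$.
In this case the right side is at most
\[
\frac1k+2\alpha+P\{\Delta>\alpha\}+2\sum_{t=1}^kH_{j_t}\{\Delta>\alpha\}.
\]
Fix $x$ and condition on one entry $j_t$.
The discrepancy $\Delta(x)$ exceeds that of the other $k-1$ entries by at most $1/k\le\alpha/2$.
The DKW inequality therefore gives $\Pr\{\Delta(x)>\alpha\mid j_t\}\le2e^{-(k-1)\alpha^2/2}\le2e^{-a/4}$.
Integrating over $x$, and adding the probability that $\kappa$ is not calibrated, yields
\[
\E\sum_ip_iv(i,\kappa)\le a^{-3}+2\alpha+(4a^3+2)e^{-a/4}+\alpha\le4\alpha ,
\]
where the last step uses $a\ge100$.
\end{proof}

\begin{lemma}
\label{lem:distance}
For every $i$ and every calibrated $\kappa$,
\[
\TV(Q_\kappa,H_i)\le e(i,\kappa)+2\alpha,\qquad e(i,\kappa)\le v(i,\kappa)+\TV(P,H_i).
\]
\end{lemma}

\begin{proof}
Let $U=\sum_l\pi_lU_l$. Convexity and \eqref{eq:balance} give
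\[
\frac12\|U-H_i\|_1\le\frac12\sum_l\pi_l\int\sigma_{l,i}\,d(U_l-H_i)\le e(i,\kappa)+\frac z2\Bigl|1-\frac1z\Bigr|=e(i,\kappa)+\frac{|z-1|}2 .
\]
Since $\frac12\|Q_\kappa-U\|_1=|z-1|/2$, the first claim follows.
For the second, $e(i,\kappa)-v(i,\kappa)=\frac12\sum_l\pi_l\int\sigma_{l,i}\,d(P-H_i)\le\TV(P,H_i)$.
\end{proof}

\subsection{Approximation guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Apply Proposition~\ref{prop:solver} with failure probability $\delta/3$.
The length $LT$ of its list depends only on $a,n,\delta$.
Choose $\beta'=\min\{\alpha,\delta/(3LT)\}$, so that all entries are calibrated except with probability $\delta/3$.
The test system has $\Lambda=(\log(n/\delta)/\eps)^{O(1)}$.
Choosing $m$ as in the proof of Theorem~\ref{thm:fixed} gives the stated memory and sample bounds.

Let $Q$ be the average of $Q_\kappa$ over $K$.
It is described by $K$ and can be sampled using proposals alone.
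Let $\bar e_i$ be the average of $e(i,\kappa)$ over $K$.
Running the trial on $\{i\}$ with $H_i$ in place of $P$ gives an unbiased estimate of $\bar e_i$ and uses no target samples.
Estimate the values $\bar e_i$ one at a time, all within $\alpha$ except with probability $\delta/3$, and keep the index $\hat\imath$ with the smallest estimate.

With probability at least $1-\delta$, all these steps succeed.
Lemma~\ref{lem:distance} and convexity then give
\[
\TV(Q,H_i)\le\bar e_i+2\alpha\quad(i\in[n]),\qquad\bar e_{i^*}\le\OPT+15\alpha .
\]
Hence $\TV(P,Q)\le\OPT+\TV(H_{i^*},Q)\le2\OPT+17\alpha$.
Moreover $\bar e_{\hat\imath}\le\bar e_{i^*}+2\alpha$, so
\[
\TV(P,H_{\hat\imath})\le\TV(P,Q)+\bar e_{\hat\imath}+2\alpha\le3\OPT+36\alpha\le3\OPT+\eps .\qedhere
\]
\end{proof}

\section{A matching lower bound}

Let $P_0$ be uniform on $\{-1,1\}^n$, put $\rho=5\eps\le1/4$, and let $H_i$ have density $1+\rho x_i$ with respect to $P_0$.
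In this section, entropy and information are measured in nats, and $\|\cdot\|$ is the Euclidean norm.
Expectations refer to samples from $P_0$.

\subsection{Information at many time scales}

Suppose that $Y\in\mathbb R^n$ satisfies $\E e^{\langle\theta,Y\rangle}\le e^{\varsigma^2\|\theta\|^2/2}$ for all $\theta$.
Then every finitely valued random variable $M$ satisfies
\begin{equation}
\label{eq:level1}
\E\bigl\|\E[Y\mid M]\bigr\|^2\le2\varsigma^2I(Y;M).
\end{equation}
Indeed, conditional on a value of $M$, the variational formula for relative entropy bounds the divergence of $Y$ from its unconditional law below by $\langle\theta,\E[Y\mid M]\rangle-\varsigma^2\|\theta\|^2/2$.
Optimizing over $\theta$ and averaging gives \eqref{eq:level1}.

\begin{lemma}
\label{lem:scales}
Start an algorithm with $b$ bits in a fixed state $M_0$.
Let $M_t$ be its state after reading $X_1,\ldots,X_t\sim P_0$.
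If $L=2^J$ with $J\ge1$ and $S=\sum_{t=1}^LX_t$, then
\[
\E\bigl\|\E[S\mid M_L]\bigr\|^2\le20Lb/J .
\]
\end{lemma}

\begin{proof}
For $\ell\in\{1,2,4,\ldots,L/2\}$ and $2\ell\le t\le L$, put
\[
Y_{\ell,t}=\sum_{t-2\ell<\tau\le t-\ell}X_\tau,\qquad
I_{\ell,t}=H(M_t\mid M_{t-2\ell})-H(M_t\mid M_{t-\ell}).
\]
For fixed $t$, the sum over $\ell$ telescopes and is at most $H(M_t)\le b$.
Hence $\sum_{\ell,t}I_{\ell,t}\le Lb$.

Given $M_{t-\ell}$, the state $M_t$ is independent of $(M_{t-2\ell},Y_{\ell,t})$.
Thus $H(M_t\mid M_{t-2\ell},Y_{\ell,t})\ge H(M_t\mid M_{t-\ell})$, which means that $I(Y_{\ell,t};M_t\mid M_{t-2\ell})\le I_{\ell,t}$.
The vector $Y_{\ell,t}$ is independent of $M_{t-2\ell}$.
Applying \eqref{eq:level1} conditionally, with $\varsigma^2=\ell$, shows that
\[
D_{\ell,t}=\E[Y_{\ell,t}\mid M_{t-2\ell},M_t]\qquad\text{satisfies}\qquad\E\|D_{\ell,t}\|^2\le2\ell I_{\ell,t}.
\]

Fix $\ell$ and a residue $\phi$ modulo $2\ell$, and let $S^\phi=\sum_{t\equiv\phi}Y_{\ell,t}$.
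Condition on $M_L$ and on all states at times congruent to $\phi$.
By the Markov property, the conditional mean of $S^\phi$ is $\sum_{t\equiv\phi}D_{\ell,t}$.
These terms are martingale differences for the sequence of states at those times, so they are orthogonal.
Jensen's inequality gives
\[
\E\bigl\|\E[S^\phi\mid M_L]\bigr\|^2\le2\ell\sum_{t\equiv\phi}I_{\ell,t}.
\]

Each $X_\tau$ occurs in at most $\ell$ of the sums $Y_{\ell,t}$, and in exactly $\ell$ of them when $\ell\le\tau\le L-2\ell+1$.
Therefore $S=\ell^{-1}\sum_\phi S^\phi+S'$, where $S'$ is a combination of at most $3\ell$ samples with coefficients in $[0,1]$.
By \eqref{eq:level1}, $\E\|\E[S'\mid M_L]\|^2\le6\ell b$.
Cauchy--Schwarz over the $2\ell$ residues now yields
\[
\E\bigl\|\E[S\mid M_L]\bigr\|^2
\le2\cdot\frac{2\ell}{\ell^2}\cdot2\ell\sum_tI_{\ell,t}+12\ell b
=8\sum_tI_{\ell,t}+12\ell b .
\]
Summing over the $J$ values of $\ell$ bounds $J$ times the left side by $20Lb$.
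\end{proof}

\subsection{The sample bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\nu_i$ be the law of the final state when the $s$ samples come from $H_i$, and let $\nu_0$ be its law under $P_0$.
Distinct hypotheses are at distance at least $\rho/2>2\eps$.
Thus an output within $\eps$ of $H_i$ identifies $i$.
Under $P_0$, at most one index is identified with probability greater than $1/2$.
For every other $i$, data processing gives
\begin{equation}
\label{eq:needed}
\KL(\nu_0\|\nu_i)\ge\frac12\ln\frac1{4\delta(1-\delta)}=\Omega(\log(1/\delta)).
\end{equation}
Both $\KL(P_0\|H_i)$ and $\KL(H_i\|P_0)$ are at most $\rho^2$.
The first bound and \eqref{eq:needed} give $s\rho^2=\Omega(\log(1/\delta))$.
The second bound and Fano's inequality give $s\rho^2\ge\frac23\ln n-\ln2$.
Together these prove $s=\Omega(\eps^{-2}\log(n/\delta))$.

Let $L=2^J$ be the largest power of two not exceeding $\rho^{-1/2}$.
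Then $J\ge1$, $J=\Omega(\log(1/\eps))$, $\rho L\le1/2$, and $L=O(s)$.
Pad the stream with ignored samples and divide it into $\lceil s/L\rceil$ blocks of length $L$.
Consider one block, with a fixed initial state.
Let $\chi_i$ be the law of its last state $M_L$ under $H_i$, and let $\chi_0$ be its law under $P_0$.
The likelihood ratio of $\chi_i$ to $\chi_0$ is
\[
\lambda_i=\E\Bigl[\prod_{t=1}^L(1+\rho X_{t,i})\Bigm|M_L\Bigr]\ge(1-\rho)^L\ge\frac12 .
\]
Write the product as $1+\rho S_i+R_i$.
The remainders $R_i$ are independent across $i$ and have mean zero, and $|R_i|\le e^{\rho L}-1-\rho L\le(\rho L)^2$.
Hoeffding's lemma and \eqref{eq:level1} give
\[
\E\bigl\|\E[R\mid M_L]\bigr\|^2\le2(\rho L)^4b\le2\rho^2b .
\]
We have $\E\lambda_i=1$, and $y-1-\ln y\le(y-1)^2$ for $y\ge1/2$.
Hence $\KL(\chi_0\|\chi_i)=-\E\ln\lambda_i\le\E(\lambda_i-1)^2$. By Lemma~\ref{lem:scales},
\[
\sum_{i=1}^n\KL(\chi_0\|\chi_i)\le2\rho^2\cdot\frac{20Lb}J+4\rho^2b\le\frac{44\rho^2Lb}J .
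\]

This holds for every block and every initial state.
In the chain rule for the states at block boundaries, the initial state of each block is averaged under $P_0$, which is the same law for every $i$.
Therefore
\[
\sum_{i=1}^n\KL(\nu_0\|\nu_i)\le\frac{44\rho^2(s+L)b}J=O\!\left(\frac{\eps^2sb}{\log(1/\eps)}\right).
\]
By \eqref{eq:needed}, the left side is $\Omega(n\log(1/\delta))$. This proves the remaining term of the bound.
\end{proof}

\appendix
\section{Storing sparse sets and sampling from a stream of weights}

\begin{lemma}
\label{lem:storage}
\textup{(a)} For every $t\ge0$, a set of $N$ elements of a known interval of length $m$ can be stored in $N(2t+1)+2m2^{-t}+O(\log(2m))$ bits, in a form that supports sequential scans.

\textup{(b)} Given one pass over pairs $(i,\hat G_i)$, with distinct $i\in[n]$ and integer scores $|\hat G_i|\le T$, one can draw $k$ independent indices with probabilities proportional to $(1+1/a)^{\hat G_i}$, using $O(k\log n+T\log a)$ bits.
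\end{lemma}

\begin{proof}
(a) Store $N$ and the gaps between successive elements, using a prefix code with at most $1+2\log g$ bits for a gap $g$.
The gaps sum to at most $m$, so by concavity their codes occupy at most $N+2N\log(m/N)$ bits.
Moreover,
\[
N\log(m/N)=Nt+N\log(m2^{-t}/N)\le Nt+m2^{-t}.
\]
Deletions can be made by copying the set, which at most doubles the space.

(b) Give $i$ the integer weight $w_i=(a+1)^{T+\hat G_i}a^{T-\hat G_i}$.
Keep $k$ slots and the total weight seen so far.
When $i$ arrives, add $w_i$ to the total, and place $i$ in each slot independently with probability $w_i$ divided by the new total.
By induction, the slots are independent and have the required law.
Each rational probability can be realized exactly by rejection sampling from fair coins, within the stated space.
\end{proof}

\begin{thebibliography}{AACSSZ26}
\bibitem[AACS26]{AACS26} A.~Aamand, M.~Aliakbarpour, J.~Y. Chen, and S.~Silwal. How fast can you find a good hypothesis? \emph{COLT}, 2026. arXiv:2509.03734.
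\bibitem[AACSSZ26]{AACSSZ26} A.~Aamand, M.~Aliakbarpour, J.~Y. Chen, S.~Silwal, R.~Stevens, and L.-Y. Zou. A good way to find good hypotheses. arXiv:2612.03066, 2026.
\bibitem[ABS23]{ABS23} M.~Aliakbarpour, M.~Bun, and A.~Smith. Hypothesis selection with memory constraints. \emph{NeurIPS}, 2023.
\bibitem[ABS24]{ABS24} M.~Aliakbarpour, M.~Bun, and A.~Smith. Optimal hypothesis selection in (almost) linear time. \emph{NeurIPS}, 2024.
\bibitem[AHK12]{AHK12} S.~Arora, E.~Hazan, and S.~Kale. The multiplicative weights update method: a meta-algorithm and applications. \emph{Theory of Computing}, 8:121--164, 2012.
\bibitem[AKZ19]{AKZ19} S.~Assadi, N.~Karpov, and Q.~Zhang. Distributed and streaming linear programming in low dimensions. \emph{PODS}, 2019.
\bibitem[BGW20]{BGW20} M.~Braverman, S.~Garg, and D.~P. Woodruff. The coin problem with applications to data streams. \emph{FOCS}, 2020.
\bibitem[BKM19]{BKM19} O.~Bousquet, D.~Kane, and S.~Moran. The optimal approximation factor in density estimation. \emph{COLT}, 2019.
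\bibitem[CDSS14]{CDSS14} S.-O. Chan, I.~Diakonikolas, R.~A. Servedio, and X.~Sun. Near-optimal density estimation in near-linear time using variable-width histograms. \emph{NeurIPS}, 2014.
\bibitem[Cla95]{Cla95} K.~L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{Journal of the ACM}, 42(2):488--499, 1995.
\bibitem[DL01]{DL01} L.~Devroye and G.~Lugosi. \emph{Combinatorial Methods in Density Estimation}. Springer, 2001.
\bibitem[KST26]{KST26} S.~Kale, A.~Shaeiri, and K.~Talwar. Statistically optimal and near linear time hypothesis selection. arXiv:2611.30003, 2026.
\bibitem[Mas90]{Mas90} P.~Massart. The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Annals of Probability}, 18(3):1269--1283, 1990.
\bibitem[M\v{S}08]{MS08} S.~Mahalanabis and D.~\v{S}tefankovi\v{c}. Density estimation in linear time. \emph{COLT}, 2008.
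\bibitem[PR23]{PR23} B.~Peng and A.~Rubinstein. Near optimal memory-regret tradeoff for online learning. \emph{FOCS}, 2023.
\bibitem[Sha14]{Sha14} O.~Shamir. Fundamental limits of online and distributed algorithms for statistical learning and estimation. \emph{NeurIPS}, 2014.
\bibitem[WWD26]{WWD26} Z.~Wu, Z.~Wang, and M.~Deng. The cost of working memory in streaming mean estimation. arXiv:2610.39540, 2026.
\bibitem[Yat85]{Yat85} Y.~G. Yatracos. Rates of convergence of minimum distance estimators and Kolmogorov's entropy. \emph{Annals of Statistics}, 13(2):768--774, 1985.
\bibitem[Zou26]{Zou26} L.-Y. Zou. Hypothesis selection via weighted medians. arXiv:2610.20375, 2026.
\end{thebibliography}

\end{document}
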